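\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Prop}[subsection]{Proposition}
\newtheorem{Lem}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\BA}{\mathbb A}
\newcommand{\BC}{\mathbb C}
\newcommand{\BP}{\mathbb P}
\newcommand{\CF}{\mathcal F}
\newcommand{\CO}{\mathcal O}
\newcommand{\oZ}{\mathring Z}
\newcommand{\by}{\mathbf y}
\newcommand{\fy}{\mathfrak y}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fF}{\mathfrak F}
\newcommand{\sR}{\mathsf R}
\newcommand{\ca}{\check\alpha}
\newcommand{\co}{\check\omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Coordinates on zastava, polynomial loops and the Steinberg section}
\author{Claude}
\date{Autonomous unpublished manuscript}

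\begin{abstract}
Let $\oZ^\alpha$ be the space of based maps of degree $\alpha$ from $\BP^1$ to the
flag variety of an almost simple simply connected complex group $G$. Braverman,
Dobrovolska and Finkelberg expressed five structures on $\oZ^\alpha$ in \'etale
coordinates: the Poisson bracket, the equation of the boundary, the factorization,
the Cartan involution, and the extension classes which enter the Gaiotto--Witten
superpotential. We give a short proof of their theorem, uniform in $G$. The last three
formulas are read off from a $2\times2$ block of a polynomial loop in $G$. The equation
of the boundary is found by restricting it to a polynomial version of Steinberg's
cross-section, on which it has to be constant.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Based maps and zastava}
Throughout, $G$ is a complex algebraic group, almost simple and simply connected. We
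choose opposite Borel subgroups $B=TU$ and $B_-=TU_-$, and Chevalley generators
$e_i,f_i$, where $i\in I=\{1,\dots,n\}$. The simple coroots, simple roots and
fundamental weights are $\alpha_i,\ca_i,\co_i$, and $v_i$ is a highest vector of the
fundamental module $V_i$. The invariant form on coroots is normalized so that short
coroots have square $2$. Put
\[
c_{ji}=\la\alpha_j,\ca_i\ra,\qquad d_i=\tfrac12\,\alpha_i\cdot\alpha_i,\qquad
d=\max_i d_i,\qquad \check d_i=d/d_i .
\]
Thus $d_ic_{ji}=\alpha_i\cdot\alpha_j$.

Fix $\alpha=\sum a_i\alpha_i$ with integers $a_i\ge0$, and put $|\alpha|=\sum a_i$. Let
$C=\BP^1$, with coordinate $z$. The maps $\phi\colon C\to G/B$ of degree $\alpha$ with
$\phi(\infty)=B$ form a smooth variety $\oZ^\alpha$. It is open and dense in the zastava
variety $Z^\alpha$ of based quasi-maps. A point of $Z^\alpha$ is given by its Pl\"ucker
polynomials
\begin{equation}\label{plucker}
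Q_i(z)\,v_i+R_i(z)\,f_iv_i+(\text{terms of lower weight})\ \in V_i[z],\qquad i\in I,
\end{equation}
where $Q_i$ is monic of degree $a_i$ and the other components have smaller degree.
Retaining only the $Q_i$ gives a morphism $\pi_\alpha\colon Z^\alpha\to\BA^\alpha$. Here
$\BA^\alpha$ is the affine space of such tuples of monic polynomials, or equivalently of
$I$-colored divisors of degree $\alpha$ on $\BA^1$.

\subsection{Two Borel structures}\label{two}
We write $\CO(m)$ for $\CO_C(m\cdot\infty)$, trivialized by $1$ over $\BA^1$ and by
$z^m$ at $\infty$. As in~\cite{bdf}, a $T$-bundle has degree $\lambda$ if the line
bundle associated with each character $\check\nu$ has degree $-\la\lambda,\check\nu\ra$.

Let $\lambda-\mu=\alpha$. A point of $\oZ^{\lambda,\mu}$ is a $G$-bundle $\CF$ on $C$,
trivialized at $\infty$, with reductions $\CF_+$ to $B$ and $\CF_-$ to $B_-$. These
reductions must equal $B$ and $B_-$ at $\infty$, and their induced $T$-bundles
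$\CF_{T,+}$ and $\CF_{T,-}$ must have degrees $\lambda$ and $\mu$. Over the open set
$C^\circ\ni\infty$ where the two reductions are opposite, $\CF_T:=\CF_+\cap\CF_-$ is a
reduction of $\CF$ to $T$. Twisting $\CF_T$ at $\infty$ by a cocharacter, and changing
nothing over $\BA^1$, gives the standard identification
$\oZ^{\lambda,\mu}\simeq\oZ^{\alpha,0}=\oZ^\alpha$; see \cite[Section~2]{bfgm} and
\cite[Section~2]{bfn}.

\subsection{Five structures}\label{five}
The theorem concerns the following objects. More details are given in the sections
where they are used.
\begin{enumerate}
\item The symplectic structure on $\oZ^\alpha$ constructed in~\cite{fkmm}.
\item The boundary equation $F_\alpha$, defined up to a scalar. The boundary
$Z^\alpha\setminus\oZ^\alpha$ has one irreducible component $\partial_iZ^\alpha$ for each
$i$ with $a_i>0$, formed by the quasi-maps with a defect of color $i$. The function
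$F_\alpha$ is regular on $Z^\alpha$, invertible on $\oZ^\alpha$, and vanishes to order
$d_i$ along $\partial_iZ^\alpha$ \cite[Section~4, Lemma~4.2]{bf}.
\item For $\alpha=\beta+\gamma$, the factorization isomorphism $\ff_{\beta,\gamma}$
between the pullbacks of $Z^\alpha$ and of $Z^\beta\times Z^\gamma$ to the space
$(\BA^\beta\times\BA^\gamma)_{\rm disj}$ of pairs of disjoint divisors~\cite{bfgm}.
\item The involution
$\iota\colon\oZ^\alpha\simeq\oZ^{\lambda,\mu}\to\oZ^{-\mu,-\lambda}\simeq\oZ^\alpha$
induced by the Cartan involution $\theta$ of $G$, where $\theta(e_i)=f_i$,
$\theta(f_i)=e_i$, and $\theta(t)=t^{-1}$ for $t\in T$.
\item The classes $\fE_{i,+}\in H^1(C,\CO(-\la\lambda,\ca_i\ra))$ and
$\fE_{i,-}\in H^1(C,\CO(\la\mu,\ca_i\ra))$ of the extensions of line bundles which
$\CF_+$ and $\CF_-$ define for the $i$-th simple root. Their Serre pairings with a
polynomial $K_i$, of degree at most $\la\lambda,\ca_i\ra-2$ and $-\la\mu,\ca_i\ra-2$
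respectively, are denoted by $\chi^\lambda_{i,+}$ and $\chi^\mu_{i,-}$.
\end{enumerate}

\subsection{Coordinates}
Let $w_{i,r}$, $1\le r\le a_i$, be the roots of $Q_i$. Following \cite{fkmm,bdf}, set
\[
y_{i,r}=R_i(w_{i,r}),\qquad
\fy_{i,r}=\frac{y_{i,r}}{Q_i'(w_{i,r})},\qquad
\by_{i,r}=\frac{y_{i,r}}{\Pi_i(w_{i,r})^{1/2}},\qquad\text{where }\
\Pi_i=\prod_{j\ne i}Q_j^{-c_{ji}} .
\]
These functions live on an \'etale cover of the locus where all the roots are distinct.
The cover is pulled back from $\BA^\alpha$: one orders the roots and chooses square
roots of the $Q_j(w_{i,r})$. We prove the following result, which is
\cite[Theorem~1.6]{bdf}.

\begin{Thm}[Braverman--Dobrovolska--Finkelberg]\label{main}\
\begin{enumerate}
\item $\{w_{i,r},w_{j,s}\}=0$, \
$\{w_{i,r},\by_{j,s}\}=\check d_i\delta_{ij}\delta_{rs}\by_{j,s}$, \
$\{\by_{i,r},\by_{j,s}\}=0$.
\item Up to a nonzero constant factor,
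\[
F_\alpha=\prod_{i,r}\by_{i,r}^{d_i}
=\prod_{i,r}\Big(y_{i,r}^{d_i}\prod_{j\ne i}Q_j(w_{i,r})^{\alpha_i\cdot\alpha_j/2}\Big).
\]
\item If $\beta=\sum b_i\alpha_i$, then
\[
\ff_{\beta,\gamma}(w_{i,r},\fy_{i,r})_{i\in I}^{1\le r\le a_i}
=\Big((w_{i,r},\fy_{i,r})_{i\in I}^{1\le r\le b_i},\
(w_{i,r},\fy_{i,r})_{i\in I}^{b_i<r\le a_i}\Big).
\]
\item $\iota(w_{i,r},\by_{i,r})=(w_{i,r},\by_{i,r}^{-1})$.
\item The extension classes are given by
\begin{align*}
\chi^\lambda_{i,+}
&=\sum_{r=1}^{a_i}y_{i,r}^{-1}\frac{\Pi_i(w_{i,r})}{Q_i'(w_{i,r})}K_i(w_{i,r})
=\sum_{r=1}^{a_i}\by_{i,r}^{-1}\frac{\Pi_i(w_{i,r})^{1/2}}{Q_i'(w_{i,r})}K_i(w_{i,r}),\\
\chi^\mu_{i,-}
&=\sum_{r=1}^{a_i}\by_{i,r}\frac{\Pi_i(w_{i,r})^{1/2}}{Q_i'(w_{i,r})}K_i(w_{i,r}).
\end{align*}
\end{enumerate}
\end{Thm}

\begin{Rem}
The signs in (4) and (5) depend on normalizations, which we fix in \eqref{plucker},
\ref{five}(4) and~\ref{ext}. In \cite[1.4]{bdf} the target of $\fE_{i,-}$ is printed
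with the opposite sign of $\mu$. The sign used here is the one for which
$\iota\colon\oZ^{\lambda,\mu}\to\oZ^{-\mu,-\lambda}$ exchanges the two classes, as is
required there. The formula for $\chi^\mu_{i,-}$ is not affected.
\end{Rem}

\subsection{Relation with earlier work}
The longest part of the proof in~\cite{bdf} is that of~(2). It uses the normality of
$Z^\alpha$ and factorization to pass to $|\alpha|=2$, checks regularity separately in
types $A_1$, $A_2$, $B_2$, $G_2$, and deduces invertibility from~(4). A variant
\cite[Remark~5.10]{bdf} uses normality and the loop rotation weight of $F_\alpha$, again
after passing to rank two. Part (3) is reduced there to $SL_2$. Part (4) comes from a
diagram of rank two bundles, and (5) from (4), a second factorization structure and
another reduction to $SL_2$.

The main new point of this note is the proof of~(2). The two sides differ by a function
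of the $w_{i,r}$ alone. We determine this function by writing down a section
$\BA^\alpha\to\oZ^\alpha$ of $\pi_\alpha$: along it $F_\alpha$ is an invertible function
on an affine space, hence a constant. Normality and the case analysis are not needed.
For (3)--(5) we represent a point of $\oZ^\alpha$ by a loop $g\in G(\BC[z])$ and use one
$2\times2$ block of $g$ for each $i$. Besides the definitions in \ref{two} and
\ref{five}, the only result on zastava that we quote is the formula of~\cite{fkmm} for
the brackets of the unmodified coordinates. The original proof uses all of these too.

The tools are known. The loop $g$ is the scattering matrix of a monopole; see
\cite[7.2]{gw}, \cite[6.5]{bdg}, and \cite[Section~2]{bfn}, where the Cartan involution
is also treated. The entries of the block appear in \cite[Section~4]{gklo}, and the
formula for its determinant is a case of \cite[Theorem~1.17]{fz}. Our section is
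Steinberg's cross-section~\cite{st} with polynomial entries. Such sections are used for
multiplicative Hitchin systems~\cite{ep}, and products like its coordinates
\eqref{onsection} occur in~\cite{gklo} and in Teleman's Euler Lagrangians~\cite{te}. The
use of principal parts in (3) and (5) is taken from~\cite{bdf}. So is the computation
in~(1), with the coordinates $\by_{i,r}$ credited there to Oblezin and Rybnikov.

\section{Zastava and polynomial loops}

\subsection{Poisson brackets (Proof of Theorem~\ref{main}(1))}
The numbers $\check d_ic_{ij}=d\,\alpha_i\cdot\alpha_j/(d_id_j)$ are symmetric in $i,j$.
By \cite[Proposition~2]{fkmm}, we have $\{w_{i,r},w_{j,s}\}=\{y_{i,r},y_{i,s}\}=0$ and
\[
\{w_{i,r},y_{j,s}\}=\check d_i\delta_{ij}\delta_{rs}y_{j,s},\qquad
\{y_{i,r},y_{j,s}\}=\check d_ic_{ij}\frac{y_{i,r}y_{j,s}}{w_{i,r}-w_{j,s}}\quad(i\ne j).
\]
The difference
$\log\by_{i,r}-\log y_{i,r}=\frac12\sum_{j\ne i}\sum_sc_{ji}\log(w_{i,r}-w_{j,s})$ depends
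only on the $w$'s, and does not involve $w_{i,s}$ for $s\ne r$. This gives all the
required brackets except $\{\by_{i,r},\by_{j,s}\}$ for $i\neq j$. In that case
\[
\{\log\by_{i,r},\log\by_{j,s}\}
=\frac{\check d_ic_{ij}-\frac12\check d_ic_{ij}-\frac12\check d_jc_{ji}}{w_{i,r}-w_{j,s}}=0.
\]

\subsection{A $2\times2$ block}
The span $W_i$ of $v_i$ and $f_iv_i$ is a $B$-submodule of $V_i$. The sum $N_i$ of the
other weight spaces is a $B_-$-submodule. For $g\in G[z]:=G(\BC[z])$, let
\[
M_i(g)=\begin{pmatrix}Q_i&S_i\\ R_i&*\end{pmatrix}
\]
be the matrix of $W_i\xrightarrow{\,g\,}V_i\to V_i/N_i$ in the basis $v_i,f_iv_i$. Its
entries are polynomials; they are compared with \eqref{plucker} in~\ref{compare}. Let
$G[z]^\alpha$ be the set of those $g$ for which every $Q_i$ is monic of degree $a_i$.

Away from the zeros of the $Q_i$, and only there, such a loop has a Gauss decomposition
\[
g=u_-tu_+,\qquad u_-\in U_-,\quad t=\prod_j\alpha_j(Q_j)\in T,\quad u_+\in U .
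\]
Let $\psi_i^+\colon U\to\BC$ and $\psi_i^-\colon U_-\to\BC$ be the additive characters
with $\psi^+_i(\exp e_j)=\psi^-_i(\exp f_j)=\delta_{ij}$.

\begin{Lem}\label{block}
For $g\in G[z]^\alpha$ we have
\[
\psi_i^-(u_-)=\frac{R_i}{Q_i},\qquad \psi_i^+(u_+)=\frac{S_i}{Q_i},\qquad
R_iS_i\equiv-\Pi_i\pmod{Q_i}.
\]
\end{Lem}

\begin{proof}
Since $u_+$ preserves $W_i$ and $u_-$ preserves $N_i$,
\[
M_i(g)=\begin{pmatrix}1&0\\ \psi_i^-(u_-)&1\end{pmatrix}
\begin{pmatrix}\co_i(t)&0\\0&(\co_i-\ca_i)(t)\end{pmatrix}
\begin{pmatrix}1&\psi_i^+(u_+)\\0&1\end{pmatrix}.
\]
The first two formulas follow, and so does $\det M_i(g)=(2\co_i-\ca_i)(t)=\Pi_i$.
Reduce this last identity modulo $Q_i$.
\end{proof}

\begin{Prop}\label{loops}
If $\lambda-\mu=\alpha$, then $\oZ^{\lambda,\mu}=U_-[z]\backslash G[z]^\alpha/U[z]$. The
same holds for points with values in any $\BC$-algebra.
\end{Prop}

\begin{proof}
The $T$-bundle $\CF_{T,+}$ has a unique section $\tau_+$ over $\BA^1$ such that
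$\tau_+z^{-\lambda}$ extends over $\infty$ and equals the given trivialization there.
Define $\tau_-$ in the same way from $\CF_{T,-}$ and $\mu$. Torsors under $U$ or $U_-$ on
an affine scheme are trivial, so $\tau_\pm$ lift to sections $p_\pm$ of $\CF_\pm$ over
$\BA^1$. Define $g\in G[z]$ by
\[
p_+=p_-g .
\]
Changing the lifts moves $g$ through its double coset. Over $C^\circ\cap\BA^1$ we have
$g=u_-tu_+$, and $p_+u_+^{-1}=p_-u_-t$ is the section of $\CF_T$ lifting $\tau_+$. Hence
\begin{equation}\label{glue}
q:=p_+u_+^{-1}z^{-\lambda}=p_-u_-z^{-\mu}\cdot tz^{-\alpha}
\end{equation}
extends over $\infty$ and equals the given trivialization there. Its image in
$\CF_{T,-}$ is $\tau_-z^{-\mu}\cdot tz^{-\alpha}$, so $tz^{-\alpha}$ has the value $1$ at
$\infty$. As $Q_i=\co_i(t)$, this says that $g\in G[z]^\alpha$.

Conversely, let $g\in G[z]^\alpha$. Take a trivial $G$-bundle on $\BA^1$ with sections
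$p_+=p_-g$, and a trivial $G$-bundle on $C\setminus\{z\prod_iQ_i=0\}$, an open set
containing $\infty$, with a section $q$. Glue them by \eqref{glue}, and trivialize the
result at $\infty$ by $q$. On the overlap $p_+B=qB$ and $p_-B_-=qB_-$. This defines
$\CF_+$ and $\CF_-$, and \eqref{glue} shows that their degrees are $\lambda$ and $\mu$.
The two constructions are mutually inverse, and both work over any base ring.
\end{proof}

\subsection{The coordinates of a loop}\label{compare}
The identification $\oZ^{\lambda,\mu}\simeq\oZ^{\alpha,0}$ changes nothing over $\BA^1$,
so it preserves $g$. When $\mu=0$, the bundle $\CF_-$ is trivial, and we can take for
$p_-$ its global section with the prescribed value at $\infty$. The based map is then
$\phi(z)=g(z)B$, and its Pl\"ucker polynomials \eqref{plucker} are the vectors $g(z)v_i$.
Another representative of the double coset has the same $Q_i$, and its $R_i$ differs by
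a multiple of $Q_i$. So for every representative the $w_{i,r}$ are the roots of the
entry $Q_i$ of $M_i(g)$, and $R_i(w_{i,r})=y_{i,r}$. By Lemma~\ref{block},
\begin{equation}\label{key}
-S_i(w_{i,r})=y_{i,r}^{-1}\,\Pi_i(w_{i,r}).
\end{equation}

\section{Factorization (Proof of Theorem~\ref{main}(3))}

A point $\phi\in\oZ^\alpha$ gives a map from $C$ to the stack $U_-\backslash G/B$, which
takes the complement of the divisor $\pi_\alpha(\phi)$ to the open point. Factorization
is defined by gluing these maps \cite{bfgm}, \cite[Section~3]{bdf}. That is, if
$\ff_{\beta,\gamma}(\phi)=(\phi_1,\phi_2)$, then the maps given by $\phi$ and $\phi_1$ are
isomorphic away from $\pi_\gamma(\phi_2)$, and symmetrically for $\phi_2$.

Let $g$ and $g_1$ be loops representing $\phi$ and $\phi_1$, and let $r\le b_i$. Near
$w_{i,r}$ we then have $g=ug_1b$ for regular maps $u$ to $U_-$ and $b$ to $B$. The
$U_-$-factors of $g$ and $g_1$ therefore differ by left multiplication by $u$. By
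Lemma~\ref{block}, the rational functions $R_i/Q_i$ for $g$ and for $g_1$ differ by
$\psi_i^-(u)$, which is regular at $w_{i,r}$. So they have the same residue at $w_{i,r}$,
and this residue is $\fy_{i,r}$. The same argument applies to $\phi_2$ and $r>b_i$. This
proves (3) on $\oZ^\alpha$, and by density on $Z^\alpha$.\qed

\section{The involution (Proof of Theorem~\ref{main}(4))}

The involution $\iota$ replaces the action of $G$ on $\CF$ by $p*x=p\,\theta(x)$. This
exchanges the roles of $\CF_+$ and $\CF_-$, and hence of $p_+$ and $p_-$. Since
$p_-=p_+g^{-1}=p_+*\theta(g)^{-1}$, the loop $g=u_-tu_+$ is replaced by
\[
\theta(g)^{-1}=\theta(u_+)^{-1}\cdot t\cdot\theta(u_-)^{-1}.
\]
The right side is a Gauss decomposition with the same $t$, and
$\psi_i^-(\theta(u_+)^{-1})=-\psi_i^+(u_+)$. By Lemma~\ref{block}, $\iota$ fixes $Q_i$ and
replaces $R_i$ by $-S_i$. By \eqref{key}, it sends $y_{i,r}$ to
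$y_{i,r}^{-1}\Pi_i(w_{i,r})$. Dividing by $\Pi_i(w_{i,r})^{1/2}$, we see that it sends
$\by_{i,r}$ to $\by_{i,r}^{-1}$.\qed

\section{The boundary equation (Proof of Theorem~\ref{main}(2))}

\subsection{The Steinberg section}
Let $\varphi_i\colon SL_2\to G$ be the homomorphism attached to $e_i,f_i$. For
$(Q_1,\dots,Q_n)\in\BA^\alpha$ put
\[
s=s_1s_2\cdots s_n\in G[z],\qquad
s_j=\varphi_j\begin{pmatrix}Q_j&-1\\1&0\end{pmatrix}.
\]

\begin{Lem}\label{section}
The loops $s$ define a section $\sigma\colon\BA^\alpha\to\oZ^\alpha$ of $\pi_\alpha$, along
which
\begin{equation}\label{onsection}
y_{i,r}=\prod_{j<i}Q_j(w_{i,r})^{-c_{ji}} .
\end{equation}
\end{Lem}

\begin{proof}
We have $s_jv_i=v_i$ for $j\ne i$, and $s_iv_i=Q_iv_i+f_iv_i$. Hence
\[
sv_i=Q_iv_i+s_1\cdots s_{i-1}f_iv_i .
\]
For $j\ne i$, the vector $f_iv_i$ is a highest vector of weight $-c_{ji}$ for
$\varphi_j(SL_2)$. So $s_jf_iv_i$ is $Q_j^{-c_{ji}}f_iv_i$ plus terms whose weight has
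dropped by a positive multiple of $\ca_j$. These terms never leave $N_i$, because the
factors $s_k$ applied afterwards have $k<j$ and change weights only by multiples of
$\ca_k$. Thus
\[
sv_i\equiv Q_iv_i+\Big(\prod_{j<i}Q_j^{-c_{ji}}\Big)f_iv_i\pmod{N_i[z]}.
\]
In particular $s\in G[z]^\alpha$. Proposition~\ref{loops}, applied over the ring
$\BC[\BA^\alpha]$, gives the morphism $\sigma$, and \ref{compare} gives its coordinates.
\end{proof}

\subsection{Restriction of $F_\alpha$ to the section}\label{restrict}
The variety $Z^{\alpha_i}$ is the plane with coordinates $w,y$: its $i$-th Pl\"ucker
polynomial is $(z-w)v_i+yf_iv_i$, and its boundary is the line $y=0$. Let
$X\subset\BA^{|\alpha|}$ be the set of tuples $(w_{i,r})$ with pairwise distinct entries;
it is \'etale over $\BA^\alpha$. By repeated factorization and part~(3), the coordinates
$(w,\fy)$, and hence also $(w,y)$, identify $X\times_{\BA^\alpha}Z^\alpha$ with
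$X\times\BA^{|\alpha|}$. Factorization preserves defects, so the preimage of
$\partial_iZ^\alpha$ is the union over $r$ of the hyperplanes $y_{i,r}=0$.

The pullback of $F_\alpha$ is therefore a unit of the Laurent polynomial ring
$\BC[X][y_{i,r}^{\pm1}]$, and so is a monomial. Its exponents are its orders of
vanishing:
\[
F_\alpha=h(w)\prod_{i,r}y_{i,r}^{d_i},\qquad h\in\BC[X]^\times .
\]
Now $F_\alpha\circ\sigma$ is an invertible function on the affine space $\BA^\alpha$, so
it is a constant $c\ne0$. Write $\sR(Q_i,P)=\prod_rP(w_{i,r})$ for the resultant. From
\eqref{onsection} and $d_ic_{ji}=\alpha_i\cdot\alpha_j$ we get
$c=h(w)\prod_{j<i}\sR(Q_i,Q_j)^{-\alpha_i\cdot\alpha_j}$. Hence
\begin{equation}\label{resultants}
F_\alpha=c\,\fF_\alpha,\qquad
\fF_\alpha:=\prod_i\sR(Q_i,R_i)^{d_i}\prod_{j<i}\sR(Q_i,Q_j)^{\alpha_i\cdot\alpha_j}.
\end{equation}
Since $\sR(Q_j,Q_i)=\pm\sR(Q_i,Q_j)$, the function $\fF_\alpha$ equals
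$\prod_{i,r}\by_{i,r}^{d_i}$ up to a root of unity. This proves~(2).\qed

\begin{Rem}
We took the existence of $F_\alpha$ from~\cite{bf}, as does the statement of the theorem.
One can also see directly that the rational function $\fF_\alpha$ is invertible on
$\oZ^\alpha$. By part~(1), $\{w_{i,r},\log\fF_\alpha\}=d$ and
$\{\by_{i,r},\log\fF_\alpha\}=0$. So the symplectic form identifies
$\mathrm d\log\fF_\alpha$ with a constant multiple of the vector field
$\sum\partial/\partial w_{i,r}$, written in the coordinates $(w,\by)$. This field
generates the translations of $z$, so it is regular on $\oZ^\alpha$. Hence
$\mathrm d\log\fF_\alpha$ is regular, and $\fF_\alpha$ has no zeros or poles on the smooth
variety $\oZ^\alpha$. Its order along $\partial_iZ^\alpha$ is $d_i$ by the first paragraph
of~\ref{restrict}. Granting the normality of $Z^\alpha$ \cite[Corollary~2.10]{bf}, this
gives another construction of $F_\alpha$.
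\end{Rem}

\section{Extension classes (Proof of Theorem~\ref{main}(5))}

\subsection{The two extensions}\label{ext}
The $B$-module $W_i$ and the $B_-$-module $V_i/N_i$ sit in exact sequences
\[
0\to\BC v_i\to W_i\to\BC f_iv_i\to0,\qquad
0\to\BC f_iv_i\to V_i/N_i\to\BC v_i\to0 .
\]
Twisting the first by $\CF_+$ and the second by $\CF_-$ gives two extensions
$0\to\mathcal L\to\mathcal V\to\mathcal M\to0$ of line bundles on $C$. The bundle
$\mathcal Hom(\mathcal M,\mathcal L)$ is $\CO(-\la\lambda,\ca_i\ra)$ in the first case and
$\CO(\la\mu,\ca_i\ra)$ in the second. Its section $1$ over $\BA^1$ is
$p_+f_iv_i\mapsto p_+v_i$, respectively $p_-v_i\mapsto p_-f_iv_i$. The classes of these
extensions are $\fE_{i,+}$ and $\fE_{i,-}$.

Suppose that such an extension has a splitting $\eta_0$ over $\BA^1$ and a splitting
$\eta_\infty$ over $C^\circ$. Its class is then represented by the cocycle
$\eta_\infty-\eta_0$, and the Serre pairing of this class with $K_i$ is
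\begin{equation}\label{serre}
\sum_{x\in\BA^1}\operatorname{Res}_x\,(\eta_\infty-\eta_0)\,K_i\,dz .
\end{equation}
This is the sign convention of \cite[Section~6]{bdf}.

\subsection{The cocycles}
Take for $\eta_0$ the splitting given by the frame $p_\pm$. Take for $\eta_\infty$ the
splitting into weight lines given by the $T$-reduction $\CF_T$ over $C^\circ$. The
sections of $\CF_T$ lifting $\tau_+$ and $\tau_-$ are $p_+u_+^{-1}$ and $p_-u_-$. In the
frames $p_\pm$, Lemma~\ref{block} therefore gives the following values for
$\eta_\infty-\eta_0$:
\[
u_+^{-1}f_iv_i-f_iv_i=-\frac{S_i}{Q_i}\,v_i\quad\text{in }W_i,\qquad
u_-v_i-v_i=\frac{R_i}{Q_i}\,f_iv_i\quad\text{in }V_i/N_i .
\]
So $\fE_{i,+}$ and $\fE_{i,-}$ are represented by $-S_i/Q_i$ and $R_i/Q_i$, and
\eqref{serre} becomes
\[
\chi^\lambda_{i,+}=\sum_{r=1}^{a_i}\frac{-S_i(w_{i,r})}{Q_i'(w_{i,r})}K_i(w_{i,r}),\qquad
\chi^\mu_{i,-}=\sum_{r=1}^{a_i}\frac{y_{i,r}}{Q_i'(w_{i,r})}K_i(w_{i,r}).
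\]
Substituting \eqref{key} and $y_{i,r}=\by_{i,r}\Pi_i(w_{i,r})^{1/2}$ gives~(5), which
finishes the proof of Theorem~\ref{main}.\qed

\begin{thebibliography}{99}

\bibitem{bdf} A.~Braverman, G.~Dobrovolska, M.~Finkelberg,
{\em Gaiotto--Witten superpotential and Whittaker D-modules on monopoles},
Adv. Math. {\bf 300} (2016), 451--472; arXiv:1406.6671.

\bibitem{bf} A.~Braverman, M.~Finkelberg,
{\em Semi-infinite Schubert varieties and quantum $K$-theory of flag manifolds},
J. Amer. Math. Soc. {\bf 27} (2014), 1147--1168; arXiv:1111.2266.

\bibitem{bfgm} A.~Braverman, M.~Finkelberg, D.~Gaitsgory, I.~Mirkovi\'c,
{\em Intersection cohomology of Drinfeld's compactifications},
Selecta Math. {\bf 8} (2002), 381--418.

\bibitem{bfn} A.~Braverman, M.~Finkelberg, H.~Nakajima,
{\em Coulomb branches of $3d$ $\mathcal N=4$ quiver gauge theories and slices in the
affine Grassmannian}, Adv. Theor. Math. Phys. {\bf 23} (2019), 75--166; arXiv:1604.03625.

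\bibitem{bdg} M.~Bullimore, T.~Dimofte, D.~Gaiotto,
{\em The Coulomb branch of $3d$ $\mathcal N=4$ theories},
Comm. Math. Phys. {\bf 354} (2017), 671--751; arXiv:1503.04817.

\bibitem{ep} C.~Elliott, V.~Pestun,
{\em Multiplicative Hitchin systems and supersymmetric gauge theory},
Selecta Math. {\bf 25} (2019); arXiv:1812.05516.

\bibitem{fkmm} M.~Finkelberg, A.~Kuznetsov, N.~Markarian, I.~Mirkovi\'c,
{\em A note on a symplectic structure on the space of $G$-monopoles},
Comm. Math. Phys. {\bf 201} (1999), 411--421; corrected version, arXiv:math/9803124.

\bibitem{fz} S.~Fomin, A.~Zelevinsky,
{\em Double Bruhat cells and total positivity},
J. Amer. Math. Soc. {\bf 12} (1999), 335--380.

\bibitem{gw} D.~Gaiotto, E.~Witten,
{\em Knot invariants from four-dimensional gauge theory},
Adv. Theor. Math. Phys. {\bf 16} (2012), 935--1086; arXiv:1106.4789.

\bibitem{gklo} A.~Gerasimov, S.~Kharchev, D.~Lebedev, S.~Oblezin,
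{\em On a class of representations of the Yangian and moduli space of monopoles},
Comm. Math. Phys. {\bf 260} (2005), 511--525; arXiv:math/0409031.

\bibitem{st} R.~Steinberg,
{\em Regular elements of semisimple algebraic groups},
Publ. Math. IH\'ES {\bf 25} (1965), 49--80.

\bibitem{te} C.~Teleman,
{\em The r\^ole of Coulomb branches in 2D gauge theory},
J. Eur. Math. Soc. {\bf 23} (2021); arXiv:1801.10124.

\end{thebibliography}

\end{document}
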